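\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
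\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Higher Chen ranks and resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $i$-th Chen ranks of a group are the lower central series ranks of its largest quotient of derived length $i$. Suciu's conjecture, now a theorem, computes them from the resonance variety when $i=2$ and the group comes from a hyperplane arrangement. We prove a formula of the same shape for every $i$. The $i$-th Chen ranks are the sum of those of the free groups attached to the resonance components, up to an error that grows more slowly than every positive power of each summand. The formula applies to all arrangement groups and, with surface groups in place of free groups, to all K\"ahler groups.
\end{abstract}
\maketitle

\section{Introduction}

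Let $G$ be a finitely generated group, with derived series $G^{(0)}=G$, $G^{(i+1)}=[G^{(i)},G^{(i)}]$. For $i\ge 2$, the \emph{$i$-th Chen ranks} of $G$ are the ranks of the lower central series quotients of $G/G^{(i)}$,
\[
\theta^{(i)}_k(G)=\rank\gr_k(G/G^{(i)}).
\]
The case $i=2$ goes back to Chen \cite{Ch}, and the whole family was studied by Papadima--Suciu \cite{PS}. As $i$ increases, these numbers recover the lower central series ranks of $G$, with which they agree for $k<2^i$. For the free group $F_m$ of rank $m\ge2$, the ranks $\theta^{(2)}_k$ grow polynomially in $k$. The higher ones have intermediate growth: by Petrogradsky \cite{Pe}, there are constants $c_{i,m}>0$ with
\begin{equation}\label{eq:free}
\log\theta^{(i)}_k(F_m)\sim c_{i,m}\,\lambda_{i,m}(k),\qquad
\lambda_{i,m}(k)=\begin{cases}k^{m/(m+1)}&\text{if } i=3,\\ k/(\log_{i-3}k)^{1/m}&\text{if } i\ge4.\end{cases}
\end{equation}
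Here $\log_r$ is the $r$-fold iterated logarithm.

Let $I$ be the kernel of the cup product $\bigwedge^2H^1(G;\C)\to H^2(G;\C)$. The first resonance variety $\RR^1(G)$ consists of $0$ and those $a\in H^1(G;\C)$ with $0\ne a\wedge b\in I$ for some $b$. If $G$ is $1$-formal, it is a finite union of linear subspaces \cite{DPS}. Write $h_m$ for the number of its components of dimension $m$. A subspace $L\subseteq H^1(G;\C)$ is \emph{isotropic} if $\bigwedge^2L\subseteq I$, and \emph{separable} if $I\cap(L\wedge H^1(G;\C))\subseteq\bigwedge^2L$. An isotropic component is separable exactly when it is reduced as a projective scheme \cite{CS,AFRS1}.

For fundamental groups of complements of complex hyperplane arrangements, Suciu \cite{Su} conjectured that
\begin{equation}\label{eq:suciu}
\theta^{(2)}_k(G)=\sum_{m\ge2}h_m\,\theta^{(2)}_k(F_m)\qquad\text{for }k\gg0.
\end{equation}
Schenck--Suciu \cite{SS} proved the inequality $\ge$. Cohen--Schenck \cite{CS} obtained \eqref{eq:suciu} for $1$-formal commutator-relators groups whose resonance components are isotropic, projectively disjoint, and reduced. Aprodu--Farkas--Raicu--Suciu made the formula effective \cite{AFRS1,AFRS2}, and verified its hypotheses for every arrangement \cite{AFRS3}.

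These results concern the metabelian quotient, and rest on the fact that $G'/G''$ is a finitely generated module over a commutative Noetherian ring. For $i\ge3$ the corresponding ring is in general neither commutative nor Noetherian, and we know of no earlier result that computes $\theta_k^{(i)}$ from resonance. We show that resonance nevertheless governs the entire derived series.

\begin{theo}\label{thm:A}
Let $G$ be a finitely presented $1$-formal group whose resonance components are isotropic and separable. For each $i\ge3$ there is a constant $c$ such that, for $k\gg0$,
\[
0\le\theta^{(i)}_k(G)-\sum_{m\ge2}h_m\,\theta^{(i)}_k(F_m)\le
\begin{cases}\exp(c\sqrt k)&\text{if }i=3,\\ \exp(ck/\log_{i-3}k)&\text{if }i\ge4.\end{cases}
\]
\end{theo}

The upper bound is $\exp(c\lambda_{i,1}(k))$, which by \eqref{eq:free} is $O(\theta^{(i)}_k(F_2)^\varepsilon)$ for every $\varepsilon>0$. Thus every component of $\RR^1(G)$, including those of the smallest dimension, contributes far more than the error. In particular, for any one value of $i$, the $i$-th Chen ranks determine all the numbers $h_m$. Some error term is unavoidable when $i\ge3$, already for the pure braid group on four strands (Example \ref{ex:P4}). We do not know whether our bound on it is optimal.

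\begin{theo}\label{thm:B}
The formula of Theorem \ref{thm:A} holds for the group of every complex hyperplane arrangement. In particular, for all $n\ge 3$ and $i\ge3$, the pure braid group $P_n$ satisfies
\[
\theta^{(i)}_k(P_n)\sim\binom{n+1}{4}\,\theta^{(i)}_k(F_2)\qquad\text{as }k\to\infty.
\]
\end{theo}

The method also applies to compact K\"ahler manifolds, whose resonance components are not isotropic. Let $\Pi_g$ be the fundamental group of a closed orientable surface of genus $g$. A fibration is a surjective holomorphic map with connected fibers, counted up to isomorphism of the target.

\begin{theo}\label{thm:C}
Let $X$ be a compact K\"ahler manifold, and let $s_g$ be the number of fibrations of $X$ over curves of genus $g$. For each $i\ge3$ there is a constant $c$ such that, for $k\gg0$,
\[
0\le\theta^{(i)}_k(\pi_1(X))-\sum_{g\ge2}s_g\,\theta^{(i)}_k(\Pi_g)\le\exp(c\lambda_{i,2}(k)).
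\]
The right-hand side is $O(\theta^{(i)}_k(\Pi_g)^\varepsilon)$ for every $g\ge2$ and $\varepsilon>0$.
\end{theo}

All three theorems come from one statement about graded Lie algebras, Theorem \ref{thm:lie}. The holonomy Lie algebra of $G$ maps to a product with one factor for each resonance component, and we must bound the part of the kernel that survives in each solvable quotient. We climb the derived series one step at a time. At each step, the new part of the kernel is a module over a polynomial ring in infinitely many variables, which come in one family for each component. The main point is that, once a sparse set of variables is set to zero, the ideal generated by products of variables from different families acts nilpotently on this module.

\section{Preliminaries}

Lie algebras, modules, and subspaces are over $\C$, and are graded in positive degrees with finite-dimensional pieces. Complements and generators are chosen homogeneous. We say that $M$ is \emph{bounded by} $M'$ if $\dim M_k\le\dim M'_k$ for all $k$. We use Nakayama's lemma freely: a subspace of an $\fl$-module $M$ that spans $M/\fl M$ generates $M$ over the enveloping algebra $U(\fl)$.

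\subsection{Holonomy Lie algebra}\label{ss:hol}
Let $V=H_1(G;\C)$ and $S=\Sym V$. The holonomy Lie algebra $\fg$ of $G$ is the free Lie algebra on $V$ modulo the ideal generated by $I^\perp\subseteq\bigwedge^2V$. We need two results of Papadima--Suciu. First, if $G$ is finitely presented and $1$-formal, then by \cite[Thm.~4.2]{PS},
\begin{equation}\label{eq:PS}
\theta^{(i)}_k(G)=\dim(\fg/\fg^{(i)})_k\qquad\text{for all }i\ge2,\ k\ge1.
\end{equation}
Second, the support of the $S$-module $\fg'/\fg''$ in $V^*$ coincides with $\RR^1(G)$ away from the origin \cite[Lem.~2.4]{PS2}.

\begin{lem}\label{lem:sep}
{\rm(a)} If $L\subseteq V^*$ is separable, the subalgebra $\fk\subseteq\fg$ generated by $L^\perp$ is an ideal. The quotient $\fg/\fk$ has generators $L^*$ and relations $(I\cap\bigwedge^2L)^\perp$. In particular, it is free if $L$ is also isotropic.

{\rm(b)} If $L_1,L_2,L_3$ are distinct isotropic, separable components of $\RR^1(G)$, then $\dim L_3\cap(L_1+L_2)\le1$. Any two such components meet only at $0$.
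\end{lem}

\begin{proof}
(a) Dualizing the definition of separability gives $L^\perp\wedge V\subseteq I^\perp+\bigwedge^2L^\perp$. Hence $[V,L^\perp]\subseteq[L^\perp,L^\perp]$ in $\fg$, so $\fk$ is the ideal generated by $L^\perp$. The presentation of the quotient follows.

(b) If $0\ne a\in L_1\cap L_2$ and $b\in L_2\smallsetminus L_1$, then $a\wedge b$ contradicts the separability of $L_1$. This proves the second assertion. Now suppose that $a_1+a_2$ and $b_1+b_2$ are independent elements of $L_3$, with $a_j,b_j\in L_j$. By isotropy $a_1\wedge b_2-b_1\wedge a_2\in I$, and separability of $L_1$ forces $a_1\otimes b_2=b_1\otimes a_2$. Since $L_3\cap L_2=0$, the vectors $a_1,b_1$ are independent, so $a_2=0$. This contradicts $L_3\cap L_1=0$.
\end{proof}

\subsection{Growth}
Fix an integer $\delta\ge1$, and write $H_M(t)=\sum_k\dim M_k\,t^k$. Let $\EE_0$ be the class of graded spaces with $\dim M_k=O(k^{\delta-1})$. It contains every finitely generated $S$-module with support of dimension at most $\delta$. For $r\ge1$, let $\EE_r$ be the class of spaces such that, for some $c$,
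\[
H_M(t)\le\exp_r\bigl(c(1-t)^{-\delta}\bigr)\qquad\text{for }0<t<1,
\]
where $\exp_r$ is the iterated exponential. These classes increase with $r$, and are closed under subquotients, extensions, and shifts of degree. The class $\EE_1$ contains all spaces of polynomial growth.

\begin{lem}\label{lem:growth}
{\rm(a)} If $M',M''\in\EE_r$ with $r\ge1$, and $\dim M_k\le\dim M'_{\le k}\cdot\dim M''_{\le k}$ for all $k$, then $M\in\EE_r$. In particular $M'\otimes M''\in\EE_r$.

{\rm(b)} If $Z\in\EE_r$ with $r\ge0$, then $\Sym Z\in\EE_{r+1}$. The same holds for $U(Z)$ when $Z$ is a Lie algebra.

{\rm(c)} If $M\in\EE_{i-2}$ with $i\ge3$, then $\dim M_k\le\exp(c\lambda_{i,\delta}(k))$ for some $c$ and all $k\gg0$.
\end{lem}

\begin{proof}
(a) With $u=t^{1/3}$ we have $\dim M'_{\le k}\le u^{-k}H_{M'}(u)$, and likewise for $M''$. So $H_M(t)\le H_{M'}(u)H_{M''}(u)/(1-u)$, and $1-u\ge(1-t)/3$.

(b) We have $\log H_{\Sym Z}(t)=\sum_{m\ge1}H_Z(t^m)/m$. This is at most $H_Z(t)/(1-t)$, which suffices for $r\ge1$. For $r=0$, use $H_Z(t^m)\le c\,(m\log(1/t))^{-\delta}$. The statement for $U(Z)$ follows from the Poincar\'e--Birkhoff--Witt theorem.

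(c) Taking $t=1-1/x$ with $x\ge2$ gives $\dim M_k\le e^{2k/x}\exp_{i-2}(cx^\delta)$. Choose $x=k^{1/(\delta+1)}$ if $i=3$, and $cx^\delta=\frac12\log_{i-3}k$ if $i\ge4$.
\end{proof}

\subsection{Generators of submodules}
The following facts are standard.

\begin{lem}\label{lem:gen}
Let $\fl$ be a Lie algebra and $M$ an $\fl$-module.

{\rm(a)} For an ideal $\fj\subseteq\fl$, the space $\fj/[\fl,\fj]$ is bounded by $\bigwedge^2(\fl/\fj)\oplus\fl/\fl'$.

{\rm(b)} If $\fl$ is generated by a subspace $E$, and $M'\subseteq M$ is a submodule, then the kernel of $M'/\fl M'\to M/\fl M$ is bounded by $E\otimes(M/M')$.

{\rm(c)} If $\fl$ and $M/\fl'M$ are finite-dimensional, then so is $M$.
\end{lem}

\begin{proof}
Part (a) follows from the exact sequence $H_2(\fl/\fj)\to\fj/[\fl,\fj]\to H_1(\fl)$. In (b) we may take $\fl$ free on $E$, and the kernel is then a quotient of $H_1(\fl;M/M')\subseteq E\otimes(M/M')$.

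For (c), use induction on $\dim\fl'$. If $\fl'\ne0$, pick a nonzero central element $z\in\fl'$. Then $M/zM$ is finite-dimensional, so $M$ is finitely generated over $\C[z]$. Being a sum of commutators, $z$ has trace zero on $M\otimes_{\C[z]}\C(z)$. This space therefore vanishes, and $M$ is finite-dimensional.
\end{proof}

\section{Higher Chen ranks from resonance}

In this section we prove the following theorem, and deduce Theorem \ref{thm:A} from it.

\begin{thm}\label{thm:lie}
Let $\fg$ be a graded Lie algebra generated by $V=\fg_1$. Let $L_1,\dots,L_h$ be subspaces of $V^*$, let $V_j=L_j^\perp$, and let $\delta\ge1$. Assume:
\begin{enumerate}
\item[(i)] the subalgebra $\fk_j$ generated by $V_j$ is an ideal, and $\ff_j=\fg/\fk_j$ is finitely presented;
\item[(ii)] $L_j\cap L_l=0$ for $j\ne l$;
\item[(iii)] $\supp(\fg'/\fg'')\subseteq\{0\}\cup L_1\cup\dots\cup L_h$;
\item[(iv)] $\dim L_j\cap(L_l+L_m)\le\delta$ for distinct $j,l,m$.
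\end{enumerate}
Then, for each $i\ge3$, the map $\fg/\fg^{(i)}\to\bigoplus_j\ff_j/\ff_j^{(i)}$ has finite-dimensional cokernel, and its kernel lies in $\EE_{i-2}$.
\end{thm}

\subsection{Reductions}
Adding copies of the zero subspace to the list, we may assume $h\ge2$. Put
\[
\fn=\bigcap_j\fk_j,\qquad \fa_j=\bigcap_{l\ne j}\fk_l,\qquad \fp=\fg/\fn\subseteq\bigoplus_j\ff_j,\qquad K_i=\fn/(\fn\cap\fg^{(i)}).
\]
Note that $[\fa_j,\fk_j]\subseteq\fn$. By (ii), $\fk_j+\fk_l=\fg$ for $j\ne l$, so $\fg\to\ff_j\oplus\ff_l$ is onto.

The case $n=0$ of part (a) below is the Lie algebra form of a familiar property of subdirect products \cite{BHMS}. Part (b) is essentially known: it is the finiteness that underlies \eqref{eq:suciu}.

\begin{lem}\label{lem:first}
{\rm(a)} For $n\ge0$, the ideal $\fp^{(n)}\cap\ff_j$ has finite codimension in $\ff_j^{(n)}$.

{\rm(b)} The Lie algebra $K_2$ is finite-dimensional.
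\end{lem}

\begin{proof}
(a) An iterated bracket with one entry from each $\fk_l$, $l\ne j$, lies in $\fa_j$. Each such $\fk_l$ maps onto $\ff_j$, so $\fp\cap\ff_j$ contains everything in $\ff_j$ of degree at least $h-1$. This settles $n=0$. If $\fj=\fp^{(n)}\cap\ff_j$, then $\fp^{(n+1)}\cap\ff_j$ contains $[\fp^{(n)},\fj]=[\ff_j^{(n)},\fj]$. The codimension of the latter in $\ff_j^{(n+1)}$ is at most $\dim\bigwedge^2(\ff_j^{(n)}/\fj)$, and the claim follows by induction.

(b) Let $M_j$ be the image of $\fk_j\cap\fg'=\fk_j'$ in $\fg'/\fg''$. It is an $S$-submodule that is finitely generated over $\Sym V_j$, so $\supp M_j\cap L_j\subseteq\{0\}$. By (iii), $\bigcap_jM_j$ is finite-dimensional. It contains $(\fn\cap\fg')/(\fn\cap\fg'')$, which has finite codimension in $K_2$.
\end{proof}

By (a), the map $\fp/\fp^{(i)}\to\bigoplus_j\ff_j/\ff_j^{(i)}$ has finite-dimensional kernel and cokernel. So Theorem \ref{thm:lie} amounts to the statement
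\begin{equation}\label{eq:goal}
K_i\in\EE_{i-2}\qquad\text{for }i\ge3.
\end{equation}

It is enough to prove this when $\fn$ is abelian. Indeed, $\fg/\fn'$ satisfies (i)--(iv), and its $i$-th kernel is $K_i/K_i'$. Suppose that $K_i/K_i'\in\EE_{i-2}$ and, inductively, that $K_{i-1}\in\EE_{i-3}$. The kernel of $K_i\to K_{i-1}$ is abelian. By Lemma \ref{lem:gen}(a), it is generated over $U(K_{i-1})$ by a space bounded by $\bigwedge^2K_{i-1}\oplus K_i/K_i'$. Hence $K_i\in\EE_{i-2}$ by Lemma \ref{lem:growth}.

\emph{From now on $\fn$ is abelian.} We regard it as a $\fg$-module.

\begin{lem}\label{lem:H2}
Let $\fc_l\subseteq\fa_l$ be ideals of $\fg$ whose images $\bar\fc_l\subseteq\ff_l$ have finite codimension, and fix $j$. The images of the $\fg$-linear commutator maps
\[
H_1(\bar\fc_l)\otimes H_1(\bar\fc_m)\longrightarrow\fn/\fk_j\fn\qquad(j,l,m\text{ distinct})
\]
span a submodule of finite codimension. Consequently $\fn/\fk_j\fn$ has polynomial growth, and $\fn$ is a finitely generated $\fg$-module.
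\end{lem}

\begin{proof}
The map $H_2(\fk_j/\fn)\to\fn/\fk_j\fn$ has finite-dimensional cokernel, because $\fk_j$ is finitely generated. The ideal $\bar\fc=\bigoplus_{l\ne j}\bar\fc_l$ of $\fk_j/\fn$ has finite-dimensional quotient $\fq$. Since $\fk_j$ maps onto $\ff_l$, each $H_1(\bar\fc_l)$ is finitely generated over the Noetherian ring $U(\fq)$. So $H_1(\fq;H_1(\bar\fc))$ is finite-dimensional. By the Hochschild--Serre spectral sequence, the image of the coinvariants $H_2(\bar\fc)_{\fq}$ has finite codimension in $H_2(\fk_j/\fn)$.

Now $H_2(\bar\fc)$ is the sum of the spaces $H_2(\bar\fc_l)$ and the tensor products in the statement. Put $\fq_l=\ff_l/\bar\fc_l$. The spectral sequence for $\bar\fc_l\subseteq\ff_l$ bounds $H_2(\bar\fc_l)_{\fq}$ by
\[
H_2(\ff_l)\oplus H_2(\fq_l;H_1(\bar\fc_l))\oplus H_3(\fq_l),
\]
which is finite-dimensional by (i). This proves the first assertion. The others follow because each tensor product has polynomial growth and is finitely generated over $\ff_l\oplus\ff_m$, hence over $\fg$.
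\end{proof}

\subsection{Tame modules}
Fix an integer $n\ge1$, the \emph{level}, and put
\[
\fs=\fg^{(n)}+\fn,\qquad \fs_j=\fs\cap\fa_j,\qquad C=C_n=\sum_{j<l}[\fs_j,\fs_l]\subseteq\fn.
\]
Since $\fn\subseteq\fs_l$, we have $[\fs_j,\fn]\subseteq C$. By Lemma \ref{lem:first}(a), $\fs/\sum_j\fs_j$ is finite-dimensional.

Call a space \emph{thin} if it lies in $\EE_{n-1}$. Call it \emph{negligible} if it is finite-dimensional when $n=1$, or thin when $n\ge2$. Negligible spaces are closed under tensor products. By induction on $n$, Lemmas \ref{lem:growth} and \ref{lem:gen}(a) show that $\fg/\fg^{(n)}$ is negligible at level $n$.

A subspace is \emph{large} if the quotient by it is negligible. A $\fg$-module $M$ is \emph{tame} if $M/\fk_jM$ is negligible for every $j$. Quotients of tame modules are tame, and so are large submodules, by Lemma \ref{lem:gen}(b). Lemma \ref{lem:H2} shows that $\fn$ is tame if $n\ge2$. It also shows that, at every level,
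\begin{equation}\label{eq:tame}
\fn\Big/\sum_{j<l}[\fc_j,\fc_l]\ \text{ is tame if each $\fc_j$ is an ideal of $\fg$ that is large in $\fs_j$.}
\end{equation}

\begin{lem}\label{lem:tame}
{\rm(a)} If $M$ is a large submodule of $\fn$, then
\[
\fc_j(M)=\{x\in\fs_j\mid[x,\fk_j]\subseteq M\}
\]
is an ideal of $\fg$, and is large in $\fs_j$.

{\rm(b)} Let $M$ be tame, with submodules $M_1,\dots,M_h$ whose sum is large. Suppose that each $M_l$ is a quotient of a tensor product of $\fg$-modules $Y_l\otimes D_l$, where $Y_l$ is negligible and $\fk_lD_l=0$. Then $M$ is negligible.
\end{lem}

\begin{proof}
(a) The centralizer of an ideal of $\fg/M$ is an ideal. Since $V_j$ generates $\fk_j$, the bracket embeds $\fs_j/\fc_j(M)$ in $\operatorname{Hom}(V_j,\fn/M)$.

(b) The module $\sum_lM_l$ is tame, and hence so is its quotient $\bar M$ by $\sum_{l>1}M_l$. Thus $\bar M$ is generated over $U(\fk_1)$ by the images of tensors $y\otimes d\in Y_1\otimes D_1$ that form a basis of a negligible space $T$. Such a tensor generates a subspace of $Y_1\otimes d$, so $\dim\bar M_k\le\dim T_{\le k}\cdot\dim(Y_1)_{\le k}$. Therefore $\bar M$ is negligible, and $\sum_{l>1}M_l$ is still large in $M$. Remove the remaining summands in the same way.
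\end{proof}

The heart of the proof is the next statement.

\begin{prop}\label{prop:main}
For every $n\ge1$, the module $\fn/C_n$ is negligible at level $n$.
\end{prop}

\begin{proof}[Proof for $n=1$]
The finite-dimensional Lie algebra $\fg/\sum_j\fs_j$ acts on $\fn/C$. By Lemma \ref{lem:gen}(c), it suffices to show that the finitely generated $S$-module $M=\fn/(C+[\fs,\fn])$ is finite-dimensional. By \eqref{eq:tame}, its support meets each $L_j$ at most in $0$. We show that the support lies in $\bigcup_jL_j$.

For large $r$ we have $(\operatorname{ad}\fk_j)^r\fs\subseteq\fk_j\cap\sum_l\fs_l=\sum_{l\ne j}\fs_l$. As $[\fk_j,\fs_j]\subseteq\fn$, this gives
\[
(\operatorname{ad}\fk_j)^r[\fs,\fs_j]\subseteq C+[\fs,\fn].
\]
The sum of the ideals $[\fs,\fs_j]$ has finite codimension in $\fs'$. Hence $\fs'/(C+[\fs,\fn])$ has a finite filtration in which each factor is finite-dimensional or is killed by some $\fk_j$. The same holds for $M$, because $\fn/(\fn\cap\fs')$ is finite-dimensional by Lemma \ref{lem:first}(b). This gives the required inclusion.
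\end{proof}

\subsection{The commutator pairing}
Assume that Proposition \ref{prop:main} holds at level $n$. Until the inductive step is complete, all terminology refers to this level. Put
\[
C^+=C_{n+1}+[\fs',\fn],\qquad Q=(C+C^+)/C^+,\qquad P=Q/\fs Q.
\]
Then $Q$ is a module over the polynomial ring $\Sym A$, where $A=\fs/(\fs'+\fn)\in\EE_n$. The module $P$ is a quotient of $C/[\fs,C]$. Our goal is to show that $Q\in\EE_n$.

Let $\fc_j=\fc_j(C)$, which contains $C$, and let $A_j=\fc_j/([\fs,\fc_j]+C)$. Both $\fk_j$ and $\fs$ act trivially on $A_j$, and there is a natural map $A_j\to A$. For $j\ne l$, the bracket induces a $\fg$-linear pairing
\[
\beta\colon A_j\otimes A_l\longrightarrow P.
\]
To see that it is well defined, let $x\in\fc_j$, $y\in\fc_l$, and $s\in\fs$. Since $\fg$ maps onto $\ff_j\oplus\ff_l$, we have $\fs=(\fs\cap\fk_j)+(\fs\cap\fk_l)$. If $s\in\fk_j$, then $[s,x]\in C$. If $s\in\fk_l$, then $[s,y]\in C$ and $[[s,x],y]=[s,[x,y]]-[x,[s,y]]$. In both cases $[[s,x],y]\in[\fs,C]$. For subspaces $Y\subseteq A_j$ and $Y'\subseteq A_l$, we write $\beta(Y,Y')$ for the image of $Y\otimes Y'$.

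\begin{lem}\label{lem:key}
There are large submodules $B_j\subseteq A_j$ and thin subspaces $Z_j\subseteq B_j$ with the following properties.
\begin{enumerate}
\item[(a)] The submodule $\sum_{j<l}\beta(B_j,B_l)$ is large in $P$.
\item[(b)] For $j\ne l$, we have $\beta(B_j,B_l)=\beta(Z_j,B_l)$.
\item[(c)] For $j\ne l$, let $F$ be a linear map defined on $\beta(B_j,B_l)\otimes B_l$. Suppose that $F$ vanishes on $\beta(B_j,B_l)\otimes Z_l$, and that
\[
F(\beta(z,y)\otimes y')=F(\beta(z,y')\otimes y)\qquad\text{for }z\in Z_j,\ y,y'\in B_l.
\]
Then $F=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the modules $B_j$.} We take $B_j=X_jA_j$ for a space of operators $X_j$. If $n=1$, let $X_j$ consist of the scalars. If $n\ge2$, let $X_j$ be a complement of $\fa_j'+\fn$ in $\fa_j$. In that case $X_j$ has polynomial growth, since $\fa_j/\fn$ has finite codimension in $\ff_j$, and $B_j=\fa_jA_j$. Applying Lemma \ref{lem:gen}(a) to the image of $\fc_j$ in $\fa_j/\fn$, and using that $\fn/C$ is negligible, we see that $B_j$ is large in $A_j$.

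Let $\fb_j\subseteq\fc_j$ be the preimage of $B_j$. It is an ideal, large in $\fs_j$. The module $M=P/\sum\beta(B_j,B_l)$ is a quotient of $C/\sum[\fb_j,\fb_l]$, so it is tame by \eqref{eq:tame}. Let $M_l\subseteq M$ be the image of $\bigl(\bigoplus_{j\ne l}\fs_j/\fb_j\bigr)\otimes(\fb_l/C)$ under the bracket. The quotient $M/\sum M_l$ is bounded by the sum of the negligible spaces $(\fs_j/\fb_j)\otimes(\fs_l/\fb_l)$. So Lemma \ref{lem:tame}(b) gives (a).

\smallskip
\emph{Step 2: isolating one pair.} Fix $j\ne l$, and write $P_{st}=\beta(A_s,A_t)$. Put
\[
\bar P=P_{jl}\quad\text{if }n=1,\qquad
\bar P=\sum_{s<t}P_{st}\Big/\sum_{\{s,t\}\ne\{j,l\}}P_{st}\quad\text{if }n\ge2,
\]
and let $\bar\beta\colon A_j\otimes A_l\to\bar P$ be the surjection induced by $\beta$. We have:
\begin{equation}\label{eq:factor}
\text{for $a\in X_j$ and $a'\in X_l$, the map $x\otimes y\mapsto\beta(ax,a'y)$ factors through $\bar\beta$.}
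\end{equation}
This is trivial for $n=1$. For $n\ge2$, the ideal $\fa_j$ kills $A_s$ whenever $s\ne j$. Hence $\beta(ax,a'y)=aa'\beta(x,y)$, and $aa'$ kills $P_{st}$ unless $\{s,t\}=\{j,l\}$.

For a submodule $D\subseteq A_j$, define the submodule
\[
D^\dagger=\{x\in D\mid\bar\beta(x,A_l)\subseteq\fk_j\,\bar\beta(D,A_l)\}.
\]
We claim that if $A_j/D$ is thin, then so is $A_j/D^\dagger$. Write $N=\bar\beta(D,A_l)$.

Suppose $n=1$. Then $P$ is a finitely generated $S$-module, since $C$ has finite codimension in $\fn$. So is $A_j$, since moreover the image of $\fc_j$ has finite codimension in $\ff_j$. By Lemmas \ref{lem:H2} and \ref{lem:gen}(b), $C/\fk_jC$ has a finite filtration in which each factor is finite-dimensional or is killed by $V_s\cap V_t$ for some distinct $s,t\ne j$. The same holds for its quotient $P/V_jP$. Therefore $\supp P\cap L_j$ has dimension at most $\delta$, by (iv). As $N\subseteq P$, the annihilator $J\subseteq\Sym(V/V_j)$ of $N/V_jN$ defines a variety of dimension at most $\delta$. Elements of $J$ lift to $\Sym V_l$, which acts on $A_j\otimes A_l$ through the first factor only. Hence $JD\subseteq D^\dagger$, and $D/JD$ is thin.

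Suppose $n\ge2$. By (a), $\bar P$ is a quotient of a large submodule of $\fn$, so it is tame. The module $\bar P/N$ is a quotient of $(A_j/D)\otimes A_l$, hence negligible by Lemma \ref{lem:tame}(b). So $N$ is tame, and $\fk_jN$ is large in $\bar P$. Its preimage $\tilde N$ is then a large submodule of $\fn$. By Lemma \ref{lem:tame}(a), the image of $\fc_j(\tilde N)$ is large in $A_j$, and its intersection with $D$ lies in $D^\dagger$. This proves the claim.

\smallskip
\emph{Step 3: the spaces $Z_j$.} Let $Y$ be a complement of $A_j^\dagger$ in $A_j$, and $Y^\dagger$ a complement of $A_j^{\dagger\dagger}$ in $A_j^\dagger$. Both are thin. Since $\fk_j$ acts on $A_j\otimes A_l$ through the second factor only, Nakayama's lemma gives
\begin{equation}\label{eq:span}
\bar P=\bar\beta(Y,A_l),\qquad\bar\beta(A_j^\dagger,A_l)=\bar\beta(Y^\dagger,A_l).
\end{equation}
Let $W_j\subseteq A_j$ be the sum of the spaces $Y+Y^\dagger$ obtained for all $l\ne j$, and put $Z_j=X_jW_j$. This space is thin, and (b) follows from \eqref{eq:factor} and \eqref{eq:span}.

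With the roles of $j$ and $l$ exchanged, \eqref{eq:span} gives $\bar P=\bar\beta(A_j,W_l)$. Since $A_j=A_j^\dagger\oplus Y$, we obtain
\begin{align}
\bar P&=\bar\beta(Y^\dagger,A_l)+\bar\beta(Y,W_l),\label{eq:move1}\\
\bar\beta(Y^\dagger,A_l)&\subseteq V_j\bar P=\bar\beta(Y,V_jA_l).\label{eq:move2}
\end{align}

\smallskip
\emph{Step 4: proof of \textup{(c)}.} Fix $a\in X_j$ and $a_1,a_2\in X_l$. For $w\in W_j$ and $y_1,y_2\in A_l$, set
\[
\Phi(w,y_1,y_2)=F(\beta(aw,a_1y_1)\otimes a_2y_2)=F(\beta(aw,a_2y_2)\otimes a_1y_1).
\]
It suffices to show that $\Phi=0$. By \eqref{eq:factor}, $\Phi$ depends on $w\otimes y_1$ only through $\bar\beta(w,y_1)$ when $y_2$ is fixed. Likewise it depends on $w\otimes y_2$ only through $\bar\beta(w,y_2)$ when $y_1$ is fixed. Also, $\Phi$ vanishes if $y_1\in W_l$.

Consider a term $\Phi(w,y_1,vy_2)$ with homogeneous entries, where $v\in U(\fk_j)$ is a product of $r\ge0$ elements of $V_j$. Rewriting $\bar\beta(w,y_1)$ by \eqref{eq:move1} turns it into a sum of terms $\Phi(w',y_1',vy_2)$ with $w'\in Y^\dagger$. By \eqref{eq:move2}, we can write $\bar\beta(w',y_2)=\sum\bar\beta(w'',uy_2')$ with $w''\in Y$ and $u\in V_j$. Applying $v$ gives $\bar\beta(w',vy_2)=\sum\bar\beta(w'',vuy_2')$. Thus the original term is a sum of terms $\Phi(w'',y_1',vuy_2')$. These have the same form and the same total degree, with $r+1$ in place of $r$. Since $r$ cannot exceed the total degree, repeating the procedure shows that the term is zero.
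\end{proof}

\subsection{The inductive step}
We now complete the proof of Proposition \ref{prop:main}. Let $D\subseteq C$ be the preimage of $\sum\beta(B_j,B_l)$, a large submodule of $\fn$. Let $Y_j$ be a complement of $\fc_j(D)$ in $\fs_j$. Then $Y_j$ is negligible, and
\begin{equation}\label{eq:exc}
C=D+\sum_{j<l}[Y_j,Y_l].
\end{equation}
Let $Z\subseteq A$ be the thin subspace spanned by the images of the following: the spaces $Z_j$ and $Y_j$, complements of $\fb_j$ in $\fs_j$, and a complement of $\sum_j\fs_j$ in $\fs$. Put
\[
R=\Sym(A/Z),\qquad\bar Q=Q/ZQ.
\]
The images of $\fs_j$ and of $B_j$ generate the same ideal $\fm_j$ of $R$. The sum $\fm=\sum_j\fm_j$ is the maximal homogeneous ideal, and $\bar Q/\fm\bar Q=P$. Let $\fd=\sum_{j<l}\fm_j\fm_l$.

\begin{lem}\label{lem:nil}
Some power of $\fd$ annihilates $\bar Q$.
\end{lem}

\begin{proof}
Let $j\ne l$, let $x,z\in\fs_j$, and let $y,y'\in\fs_l$. The element $[[z,x],[y,y']]$ lies in $C_{n+1}$. Expanding it by the Jacobi identity gives the relation
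\[
zy\,[x,y']-zy'\,[x,y]-xy\,[z,y']+xy'\,[z,y]=0\quad\text{in }Q.
\]
If $w\in\fs_t$ with $t\ne j,l$, the Jacobi identity also gives $w[z,y]=y[z,w]+z[w,y]$. So, whenever the image of $z$ in $A$ lies in $Z$, we have in $\bar Q$
\begin{align}
xy'\,[z,y]&=xy\,[z,y'],\label{eq:id1}\\
w\,[z,y]&=y\,[z,w].\label{eq:id2}
\end{align}
In particular, $[Y_j,Y_l]$ is killed by $\fm_j\fm_l$ and by every $\fm_t$ with $t\ne j,l$. It is therefore killed by $\fd$.

Let $G_{jl}=G_{lj}\subseteq\bar Q$ be the preimage of $\beta(B_j,B_l)\subseteq P$. For fixed $x\in\fs_j$, the rule $F(p\otimes y')=xy'p$ defines a map from $\beta(B_j,B_l)\otimes B_l$ to $\fm_j\fm_l\bar Q/\fm_j\fm_l\fm\bar Q$. By \eqref{eq:id1}, it satisfies the hypotheses of Lemma \ref{lem:key}(c). Hence
\begin{equation}\label{eq:G1}
\fm_j\fm_l\,G_{jl}\subseteq\fm_j\fm_l\fm\,\bar Q.
\end{equation}
Lemma \ref{lem:key}(b) and \eqref{eq:id2}, with $w\in\fb_t$, give
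\begin{equation}\label{eq:G2}
\fm_t\,G_{jl}\subseteq\fm_l\,G_{jt}+\fm_t\fm\,\bar Q\qquad\text{for distinct }j,l,t.
\end{equation}

We deduce that, for any $s\ne t$ and $j\ne l$,
\[
\fm_s\fm_t\,G_{jl}\subseteq\fm_j\fm_l\,G_{st}+\fd\fm\,\bar Q.
\]
If the two pairs coincide, this is trivial. If they share one index, say $s=j$, it is \eqref{eq:G2} multiplied by $\fm_j$. If they are disjoint, apply \eqref{eq:G2} to $\fm_tG_{jl}$ and then to $\fm_sG_{tj}$.

Multiplying by $\fm_s\fm_t$ and using \eqref{eq:G1} yields $(\fm_s\fm_t)^2G_{jl}\subseteq\fm\fd^2\bar Q$. By \eqref{eq:exc}, $\bar Q$ is spanned by the $G_{jl}$ and the $[Y_j,Y_l]$. So $(\fm_s\fm_t)^2\bar Q\subseteq\fm\fd^2\bar Q$ for all $s\ne t$. For $e=\binom h2+1$, any product of $e$ ideals of the form $\fm_s\fm_t$ has a repeated factor. Hence $\fd^e\bar Q\subseteq\fm\fd^e\bar Q$, and $\fd^e\bar Q=0$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} at level $n+1$]
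Fix $j$, and let $Q_j=Q/\sum_{l\ne j}\fs_lQ$. The ideal $\fk_j$ acts on $Q_j$ through $\fk_j/\sum_{l\ne j}\fs_l$. This Lie algebra embeds in $\fg/\sum_l\fs_l$, so it is negligible. Also $Q_j/\fk_jQ_j$ is a quotient of $C/\fk_jC$, which lies in $\EE_n$ by Lemmas \ref{lem:H2} and \ref{lem:gen}(b). Therefore $Q_j\in\EE_n$ by Lemma \ref{lem:growth}, and hence $P\in\EE_n$.

The image of $\fm_j\bar Q$ in $\bar Q/\fd\bar Q$ is a quotient of $A\otimes Q_j$, so $\bar Q/\fd\bar Q\in\EE_n$. Each $\fd^r\bar Q/\fd^{r+1}\bar Q$ is bounded by $A^{\otimes2r}\otimes(\bar Q/\fd\bar Q)$. By Lemma \ref{lem:nil} only finitely many of these are nonzero, so $\bar Q\in\EE_n$. Since $Z$ is thin and $Q$ is bounded by $\Sym Z\otimes\bar Q$, we get $Q\in\EE_n$. Thus $\fn/C^+\in\EE_n$.

Finally, by Lemma \ref{lem:first}(a), the ideal $\fs'+\fn=\fg^{(n+1)}+\fn$ acts on $\fn/C_{n+1}$ through a finite-dimensional quotient. The coinvariants are $\fn/C^+$. So $\fn/C_{n+1}\in\EE_n$, as required.
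\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
We show by induction that $K_{n+1}$ is negligible at level $n$, which gives \eqref{eq:goal}. The case $n=1$ is Lemma \ref{lem:first}(b). Let $n\ge2$, so that $K_{n+1}$ is tame. Since $\fs_j=(\fa_j\cap\fg^{(n)})+\fn$, we have
\[
C_n\subseteq(\fn\cap\fg^{(n+1)})+\sum_l[\fs_l,\fn].
\]
By Proposition \ref{prop:main}, the images $M_l$ of the ideals $[\fs_l,\fn]$ therefore have large sum in $K_{n+1}$. Each $M_l$ is a quotient of $K_n\otimes(\fs_l/\fn)$. Here $K_n$ is negligible by induction, and $\fk_l$ kills $\fs_l/\fn$. Lemma \ref{lem:tame}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\fg$ be the holonomy Lie algebra of $G$, and let $L_1,\dots,L_h$ be the positive-dimensional components of $\RR^1(G)$. By \S\ref{ss:hol}, the hypotheses of Theorem \ref{thm:lie} hold with $\delta=1$, and $\ff_j$ is free of rank $\dim L_j$. Apply \eqref{eq:PS} to $G$ and to the free groups. For $k\gg0$, the difference in Theorem \ref{thm:A} is then the dimension of the degree $k$ part of a space in $\EE_{i-2}$. Lemma \ref{lem:growth}(c) gives the bound.
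\end{proof}

\section{Hyperplane arrangements}

\begin{proof}[Proof of Theorem \ref{thm:B}]
An arrangement group is finitely presented and $1$-formal. By \cite[Thm.~1.2]{AFRS3}, each of its resonance components is isotropic and separable. So Theorem \ref{thm:A} applies. The variety $\RR^1(P_n)$ is a union of $\binom{n+1}4$ planes \cite[\S6]{CS}, and the last assertion follows from \eqref{eq:free}.
\end{proof}

The numbers $h_m$ of an arrangement can be read off from its multinets \cite{FY}. For the other families treated by Cohen--Schenck \cite{CS}, the nonzero ones are as follows.
\[
\begin{array}{l|c|c}
 & h_2 & h_3\\ \hline
\text{pure braid group of type }B_n & 16\binom n3+9\binom n4 & \binom n2\\[3pt]
\text{pure braid group of type }D_n & 5\binom n3+9\binom n4 & 0\\[3pt]
\text{basis-conjugating automorphism group of }F_n & \binom n2 & \binom n3
\end{array}
\]
The hypotheses of Theorem \ref{thm:A} for the last group are checked in \cite[\S4]{CS}. In each case, for all $i\ge3$ and $\varepsilon>0$,
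\[
\theta_k^{(i)}(G)=h_3\,\theta_k^{(i)}(F_3)+h_2\,\theta_k^{(i)}(F_2)+O\bigl(\theta_k^{(i)}(F_2)^\varepsilon\bigr).
\]

\begin{example}\label{ex:P4}
We show that for $G=P_4$ and $i\ge3$, the difference in Theorem \ref{thm:A} is at least $k-5$ for $k\gg0$.

The holonomy Lie algebra $\fg$ has generators $t_{ab}$, $1\le a<b\le4$, whose sum is central. Let $\fj$ be the ideal generated by $t_{34}$. Let $\fu$ and $\fv$ be the free subalgebras generated by $t_{13},t_{23}$ and by $t_{14},t_{24}$, respectively. Then $\fg/\fj\cong\C\oplus\fu\oplus\fv$. The elements $t_{14},t_{24},t_{34}$ freely generate a subalgebra that is an ideal, so $\fj/\fj'$ is free of rank one over $U(\fv)$. On it, $t_{13}$ and $t_{23}$ act as right multiplication by $-t_{14}$ and $-t_{24}$.

Let $\bar\fg=\fg/(\fj'+[\fg',\fj])$. The image $\bar\fj$ of $\fj$ in $\bar\fg$ is a copy of $\C[x,y]$, on which $t_{14},t_{24},t_{13},t_{23},t_{12},t_{34}$ act as $x,y,-x,-y,0,0$. In $\bar\fg$ we have $\bar\fg'\subseteq\fu'+\fv'+\bar\fj$, with $\bar\fj$ central in this sum and $[\fu',\fv']\subseteq\bar\fj$. It follows that $\bar\fg'''\subseteq\fu'''+\fv'''$, so $\bar\fj$ injects into $\bar\fg/\bar\fg'''$.

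In the dual basis $e_{ab}$, the support of $\bar\fj$ is the plane spanned by $e_{14}-e_{13}$ and $e_{24}-e_{23}$. This plane is not isotropic, so it is none of the five components $L_j$. We can therefore choose $v_j\in L_j^\perp$ acting on $\bar\fj$ as a nonzero linear form. The degree $6$ element $[v_1,[v_2,\dots,[v_5,t_{34}]\dots]]$ lies in $\fn$, and generates a free $\C[x,y]$-submodule of $\bar\fj$. So $\dim(K_i)_k\ge\dim(K_3)_k\ge k-5$.
\end{example}

\section{K\"ahler groups}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The group $G=\pi_1(X)$ is finitely presented and $1$-formal \cite{DGMS}. There are finitely many fibrations $f_j\colon X\to\Sigma_j$ over curves of genus at least two. The positive-dimensional components of $\RR^1(G)$ are the subspaces $L_j=f_j^*H^1(\Sigma_j;\C)$, and any two meet only at $0$; see \cite{Ca,DPS}. This gives (ii) and (iii) of Theorem \ref{thm:lie}. We check (i) and (iv). We may assume $d=\dim X\ge2$, and compute cup products on $X$.

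Suppose $\sum_ra_r\wedge b_r\in I$, where the $a_r$ form a basis of $L_j$. Multiplying by the Poincar\'e dual basis of $L_j$ gives $b_r\cup[F]=0$ for each $r$, where $F$ is a general fiber of $f_j$. So each Hodge component $b$ of $b_r$ satisfies $\int_Fb\wedge\bar b\wedge\omega^{d-2}=0$, with $\omega$ a K\"ahler form. Hence $b_r$ restricts to zero on $F$, which means that $b_r\in L_j$. Thus $L_j$ is separable. Since $f_j^*$ is injective on $H^2$, Lemma \ref{lem:sep}(a) gives (i), with $\ff_j$ the holonomy Lie algebra of $\pi_1(\Sigma_j)$.

For distinct $j,l,m$, the space $L_j\cap(L_l+L_m)$ is a Hodge substructure. If its dimension exceeds $2$, it contains independent holomorphic forms $a_l+a_m$ and $b_l+b_m$, with $a_l,b_l\in L_l$ and $a_m,b_m\in L_m$. Their wedge product vanishes, because both come from the curve $\Sigma_j$. Since $(f_l,f_m)$ maps $X$ onto $\Sigma_l\times\Sigma_m$, this gives $a_l\otimes b_m=b_l\otimes a_m$. That is impossible, as in Lemma \ref{lem:sep}(b). So (iv) holds with $\delta=2$. The inequalities now follow from Theorem \ref{thm:lie}, \eqref{eq:PS}, and Lemma \ref{lem:growth}(c).

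For the last assertion, it suffices by \eqref{eq:free} to know that $\theta^{(i)}_k(\Pi_g)\ge\theta^{(i)}_k(F_{2g-1})$. Let $\ff$ be the holonomy Lie algebra of $\Pi_g$, and let $\fl$ be the free Lie algebra on all but the last of its standard generators. The map $\fl/\fl^{(i)}\to\ff/\ff^{(i)}$ is injective for $i=1$. Suppose it is injective for some $i$, and let $U=U(\ff/\ff^{(i)})$. Fox derivatives embed $\fl^{(i)}/\fl^{(i+1)}$ in $U^{2g-1}$. Compatibly, they map $\ff^{(i)}/\ff^{(i+1)}$ to $U^{2g}/U\rho$, where $\rho$ is the vector of derivatives of the relator. The last coordinate of $\rho$ is nonzero and $U$ is a domain, so $U^{2g-1}$ injects into $U^{2g}/U\rho$. The map is therefore injective for $i+1$, and the inequality follows by induction.
\end{proof}

\end{document}
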